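\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sw}{\sqsubseteq}
\newcommand{\nsw}{\not\sqsubseteq}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\FOt}{\mathrm{FO}^2}
\newcommand{\CM}{\mathrm{C}^2_{\mathrm{MOD}}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\Div}{\mathit{Div}}

\title{Modulo Counting on Subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-variable theory of the subword order with regular predicates and with threshold and modulo counting quantifiers. This theory is known to be decidable, but no elementary algorithm was known. We show that the moduli determine whether one exists. If they are all powers of one prime, the theory is elementary. Otherwise it is \Tower-complete, already over two letters. The upper bound rests on a small-model property, obtained from automata weighted in a finite field. The lower bound uses a telescoping count to read Pascal's triangle modulo a prime.
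\end{abstract}

\section{Introduction}

\subparagraph*{The logic of subwords.}
A word is a subword of another word if it arises from it by deleting letters. This order is basic in language theory and in the verification of lossy systems. Its first-order theory is undecidable~\cite{Kuske}, and so is its existential theory with constants~\cite{HSZ}. Karandikar and Schnoebelen~\cite{KS15} showed that three variables already give undecidability, while the two-variable fragment $\FOt$ is decidable even with regular predicates. They obtained no elementary bound for this procedure. Later they gave a triply exponential one for the case of piecewise testable predicates~\cite{KS19}.

\subparagraph*{Counting quantifiers.}
Kuske and Zetzsche~\cite{KZ} proved that the two-variable theory with regular predicates stays decidable when threshold and modulo counting quantifiers are added. Kuske and Schwarz~\cite{KSch} placed the fragment with thresholds and piecewise testable predicates in doubly exponential space. With regular predicates they left open whether the non-elementary algorithms can be improved. To our knowledge, neither an elementary upper bound nor a non-elementary lower bound has been published for that setting, with or without modulo counting.

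Other structures do not suggest an answer. Presburger arithmetic with modulo counting is in doubly exponential space for arbitrary moduli~\cite{HK}. In automatic structures modulo counting raises the complexity considerably~\cite{KKP}, but the subword order is not automatic.

\subparagraph*{Our contribution.}
We settle the question for every set of moduli and every alphabet with at least two letters. The theory is elementary if all moduli are powers of one prime, and \Tower-complete otherwise. In particular, $\FOt$ with regular predicates is elementary, even with thresholds written in binary. It remains elementary with counting modulo $4$, but not with counting modulo $6$.

One step of the lower bound resembles an idea of Bednarczyk and Charatonik~\cite{BC}. In their encoding of tilings, two variables cannot address the previous row. They count modulo $2$ over all earlier rows of a column, so that every contribution cancels except the last one. We meet the same obstacle, since a quantifier over subwords has no way of selecting a predecessor. We let each row contribute a difference of two binomial coefficients, so that the count telescopes to an entry of Pascal's triangle. One prime then wraps the triangle around a corridor of width $m$. Modulo the other prime, the rows of this corridor repeat only after $2^{\Omega(\sqrt m)}$ steps. Iterating this gives yardsticks in the style of Stockmeyer~\cite{Stockmeyer}.

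The upper bound extends the method of~\cite{KS19}, which tracks the height of piecewise testable languages. Our languages are not piecewise testable, so we track three parameters of a linear representation in block triangular form. For the use of such representations in language theory see~\cite{AMSV}.

\section{Preliminaries}

\subparagraph*{Words and numbers.}
Let $\Sigma$ be an alphabet with $s$ letters. We write $x\sw y$ if $x$ is a subword of $y$, and $x\perp y$ if neither word is a subword of the other. We put $\dn x=\{y: y\sw x\}$ and $\up x=\{y: x\sw y\}$. The number of letters $a$ in $x$ is $|x|_a$. A \emph{factor} is a contiguous subword.

Lucas' theorem says that, modulo a prime $p$, the number $\binom ij$ is the product of the binomial coefficients of the corresponding base-$p$ digits of $i$ and $j$. The class \Tower\ consists of the problems decidable in time bounded by a tower of exponentials of elementary height. Hardness refers to elementary reductions~\cite{Schmitz}, and \Tower-hard problems are not elementary.

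\subparagraph*{Syntax and semantics.}
Let $\mathcal Q$ be a set of integers greater than $1$. Formulas of $\CM[\mathcal Q]$ use two variables $x,y$, which range over $\Sigma^*$. Atoms compare the variables by $\sw$ or $=$, or state that a variable belongs to a regular language given by a nondeterministic automaton. Besides Boolean connectives there are quantifiers $\exists^{\ge k}$, and $\exists^{r \bmod m}$ for $m\in\mathcal Q$. The latter says that the number of witnesses is finite and congruent to $r$ modulo $m$. Numbers are written in binary, and $\exists$ means $\exists^{\ge1}$. The \emph{theory} is the set of true sentences. A formula with at most one free variable defines a language, and this language is effectively regular~\cite{KZ}. We do not include the cover relation, which is also allowed in~\cite{KZ}.

\subparagraph*{Relative positions.}
A word $y$ is equal to $x$, strictly below it, strictly above it, or incomparable with it. Consider a quantifier binding $y$ in $\psi(x,y)$. Call a subformula \emph{basic} if it is a regular predicate or begins with a quantifier. Fix the truth values of those maximal basic subformulas of $\psi$ in which $y$ is not free. For each relative position $\theta$, the formula $\psi$ then becomes a condition $y\in L_\theta$, where $L_\theta$ is a Boolean combination of languages of basic subformulas. So the number of witnesses is a sum of four counts, one for each position.

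\subparagraph*{Height and ideals.}
Let $\sub_t(x)$ be the set of subwords of $x$ of length at most $t$. Equality of these sets is a congruence~\cite{Simon}. A language has \emph{height at most $t$} if membership of $x$ depends only on $\sub_t(x)$. An \emph{ideal of size $r$} is a product of $r$ languages of the form $\{a,\varepsilon\}$ or $\Gamma^*$, where $a\in\Sigma$ and $\Gamma\subseteq\Sigma$. Ideals are closed under subwords. An \emph{arch} over $\Gamma$ is a word that contains all letters of $\Gamma$ while its proper prefixes do not. Each word over a non-empty $\Gamma$ is a product of arches and a remainder that misses a letter.

The next lemma is known, in sharper forms~\cite{MT,KS19}. We include a proof.

\begin{lemma}\label{lem:height}
\begin{enumerate}
\item[(a)] As $x$ runs through the prefixes of a word, $\sub_t(x)$ changes fewer than $(t+1)^s$ times.
\item[(b)] An ideal of size $r$ has height at most $r+1$.
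\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $s$. After $t$ arches nothing changes. A letter that changes $\sub_t$ of the whole prefix also changes $\sub_t$ of the part of the current arch, or remainder, read so far. An arch without its last letter uses fewer letters, and so does the remainder. Hence there are at most $t(t+1)^{s-1}$ changes.

(b) We show by induction that every $x$ outside an ideal $I$ of size $r$ has a subword of length at most $r+1$ outside $I$. This is clear for $r=0$, so let $I=AI'$ with first factor $A$. If $A=\{a,\varepsilon\}$ and $x=ax'$, take a short subword of $x'$ outside $I'$ and prepend $a$. Otherwise remove from $x$ its longest prefix in $A$. The rest is outside $I'$ and begins with a letter $c$ that does not occur in $A$. Take a short subword of the rest outside $I'$, and prepend $c$ unless it already begins with $c$.
\end{proof}

\section{One prime}

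This section proves the following theorem. The alphabet and the prime may be part of the input.

\begin{theorem}\label{th:one}
The truth of sentences whose moduli are all powers of one prime $p$ is decidable in elementary time.
\end{theorem}

If a sentence has no modulo quantifier, we take $p=2$. We first show that long words in a definable language can be shortened and lengthened. The algorithm then inspects only short words.

\subsection{Small model property}

\subparagraph*{Types.}
An automaton over a field consists of a row vector $\alpha$, a column vector $\beta$ and a morphism $M$ from $\Sigma^*$ to square matrices indexed by a finite set of states. It computes the function $x\mapsto\alpha M(x)\beta$.

\begin{definition}
An automaton has \emph{type $(D,d,h)$} if it is over $\F_{p^d}$ and its states are divided into \emph{clusters} as follows. Each cluster has at most $D$ states and a \emph{level} in $\{1,\dots,h\}$. Every non-zero entry of a matrix $M(a)$ leads from a cluster to itself or to a cluster of higher level. A language has type $(D,d,h)$ if such an automaton computes its characteristic function.
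\end{definition}

The number of clusters is not restricted. Linear combinations of functions preserve the type, by disjoint union. For pointwise products we use the tensor product, which multiplies cluster sizes and adds levels. So a Boolean combination of $t\ge1$ languages of type $(D,d,h)$ has type $(D^t,d,th)$. A language of height at most $t$ has type $(1,1,(t+1)^s)$: use the deterministic automaton with states $\sub_t(x)$ and apply Lemma~\ref{lem:height}(a).

Fix a language $L$ and an automaton of type $(D,d,h)$ for it. Write $u\approx v$ if all morphisms from $\Sigma^*$ to matrices of dimension at most $D$ over $\F_{p^d}$ agree on $u$ and $v$. This is a congruence. Its index is at most some number $\sigma$ that is elementary in $p,s,D,d$ and does not depend on $h$. Let $p^j$ be the least power of $p$ with $p^j\ge Dh$, and put
\[
\ell=h\sigma,\qquad Q=p^{d\cdot D!}-1,\qquad P=Qp^j .
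\]

\begin{lemma}\label{lem:pump}
\begin{enumerate}
\item[(a)] Suppose that a word of $L$ has a factor made of $\ell$ non-empty words, called tokens. We can delete between $1$ and $\ell$ of these tokens and stay in $L$. We can also insert between $1$ and $\ell$ copies of them, at token boundaries of the factor, and stay in $L$.
\item[(b)] $M(v)^{2P}=M(v)^P$ for every word $v$.
\item[(c)] If $L$ is infinite, there are words with $|u|,|w|<\ell$ and $1\le|v|\le\ell$ such that $uv^{nP}w\in L$ for all $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Split the factor into groups $t_1,\dots,t_h$ of $\sigma$ tokens each. By the pigeonhole principle, $t_i=g_iv_ig_i'$, where $v_i$ is a non-empty sequence of tokens and $g_iv_i\approx g_i$. For any $e\ge0$ the word $t_i'=g_iv_i^eg_i'$ satisfies $t_i'\approx t_i$. So the non-zero entries of $M(t_i)-M(t_i')$ strictly increase the level, and
\[
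\bigl(M(t_1)-M(t_1')\bigr)\cdots\bigl(M(t_h)-M(t_h')\bigr)=0 .
\]
Expand this product in the context of the given word. That word has value $1$, so some other term is non-zero. Hence we stay in $L$ after replacing $t_i$ by $t_i'$ for all $i$ in some non-empty set. Take $e=0$ or $e=2$.

(b) Let $X=M(v)$. The eigenvalues of its diagonal blocks lie in $\F_{Q+1}$. Therefore $(X^{Q+1}-X)^D$ has zero diagonal blocks, and $(X^{Q+1}-X)^{p^j}=0$. In characteristic $p$ this says $X^{p^j+P}=X^{p^j}$.

(c) Use the argument for (a) with letters as tokens and $e=P$. It gives a word $uv^Pw\in L$ with $1\le|v|\le\sigma$. Shorten $u$ and $w$ by (a), and apply (b).
\end{proof}

We call the operations in (a) \emph{shortening} and \emph{lengthening}. Tokens are letters unless stated otherwise. Repeating either operation changes the length in steps of at most $\ell$, so no interval of $\ell$ consecutive lengths is skipped.

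\subparagraph*{Comparable words.}
If $x=a_1a_2\cdots$ is not a subword of $y$, greedy matching gives a unique factorisation $y=u_1a_1\cdots u_ia_iu_{i+1}$ in which $i<|x|$ and each $u_r$ avoids $a_r$. We call the words $u_r$ the \emph{gaps} of $y$.

\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item[(a)] The language $\{x:|L\cap\dn x|\ge k\}$ has height at most $k^2\ell$.
\item[(b)] The value $|L\cap\up x|\in\mathbb N\cup\{\infty\}$ depends only on $\sub_t(x)$, where $t=(\ell+1)^s$.
\item[(c)] The set $L\setminus\up x$ is infinite if and only if one of its words has a gap of length at least $\ell$. The language of all such $x$ has height at most $2\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $L\cap\dn x$ has a word of length at least $k\ell$, shortening yields $k$ of its words that are shorter than $k\ell$. So whenever this set has $k$ words, it has $k$ such short ones. They all embed in one subword of $x$ of length at most $k^2\ell$.

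(b) By lengthening, $L\cap\up x$ is infinite exactly when $x\sw y$ for some $y\in L$ with $|y|\ge\ell$. Call a word \emph{rich} if it is a product of at least $\ell$ non-empty words, each containing all its letters. A word that is not rich has fewer than $\ell$ arches over its own alphabet. By induction on the alphabet, $y$ is therefore a product of fewer than $(\ell+1)^s$ letters and rich words.

Replace each letter $a$ of this product by $\{a,\varepsilon\}$, and each rich word with alphabet $\Gamma$ by $\Gamma^*$. We get an ideal that contains $\dn y$. We can lengthen the rich words as often as we like, using tokens that contain all of $\Gamma$. So every word of the ideal lies below infinitely many words of $L$. Thus the words $x$ with infinite $L\cap\up x$ form a union of ideals of height at most $t$. For any other $x$, the set $L\cap\up x$ is empty unless $|x|<\ell$, and in that case $\sub_t(x)$ determines $x$.

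(c) Only finitely many words have all gaps shorter than $\ell$. Conversely, let $y_1uy_2\in L\setminus\up x$, where the gap $u$ has length at least $\ell$ and alphabet $\Gamma$. Replacing $u$ by any word of $\Gamma^*$ does not affect the greedy matching. So $x$ is outside the ideal $(\dn y_1)\Gamma^*(\dn y_2)$. This remains true after we shorten $y_1$ and $y_2$ to length below $\ell$. Lengthening $u$ shows that the resulting ideal contains infinitely many words of $L$. Hence $L\setminus\up x$ is infinite exactly when $x$ is outside some ideal of size below $2\ell$ that contains infinitely many words of $L$. Now apply Lemma~\ref{lem:height}(b).
\end{proof}

\subparagraph*{Remainders.}
The next lemma is where the moduli have to match the characteristic of the field.

\begin{lemma}\label{lem:mod}
For every $k\ge1$, automata of type $((2^{s+1}D)^k,d,kh)$ compute the following functions modulo $p$:
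\[
x\mapsto\binom{|L\cap\dn x|}{k},\qquad\qquad x\mapsto\binom{|L\setminus\up x|}{k}.
\]
The second claim concerns only those $x$ for which $L\setminus\up x$ is finite.
\end{lemma}

\begin{proof}
We use transducers with finitely many transitions, each reading a letter and writing a word. The first transducer remembers the set of letters skipped since it last wrote. It may skip the current letter, or copy it if it is not in that set. Its runs on $x$ are the leftmost embeddings, so they correspond bijectively to $\dn x$.

The second transducer has two states. In the initial state, on a letter $a$, it chooses a word $u$ shorter than $\ell$ that avoids $a$. It either writes $ua$ and stays, or writes $u$ and moves to the final state, where it writes nothing more. Its accepting runs correspond bijectively to the words outside $\up x$ with all gaps shorter than $\ell$. By Lemma~\ref{lem:comp}(c), these include all of $L\setminus\up x$ when that set is finite.

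For either transducer, order the transitions and simulate $k$ runs in strictly increasing lexicographic order. This needs $k$ states of the transducer and one bit for each adjacent pair of runs, recording whether they have diverged. Give a step with outputs $u_1,\dots,u_k$ the weight $M(u_1)\otimes\dots\otimes M(u_k)$, and use $\alpha^{\otimes k}$ and $\beta^{\otimes k}$ at the ends. The resulting automaton counts, modulo $p$, the $k$-element sets of outputs contained in $L$. A new cluster consists of all control states together with a $k$-tuple of old clusters. Its level is the sum of their levels.
\end{proof}

\subparagraph*{Incomparable words.}
Thresholds on incomparable words are the remaining case. They are not monotone in $x$, and they can produce languages that are not piecewise testable.

\begin{lemma}\label{lem:inc}
Let $K$ be the set of words that are incomparable with fewer than $k$ words of $L$, where $k\ge1$. Then $K$ has type $(D,\ d\cdot D!,\ (2k\ell P)^{O(s)})$.
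\end{lemma}

\begin{proof}
Call a number \emph{small} if it is bounded by a fixed polynomial in $k,\ell,P$. We are done if $K$ has small height. If $L$ is finite, all its words are shorter than $\ell$, and $K$ has height at most $\ell$. So let $L$ be infinite. Take the words $y_n=uv^{nP}w$ of Lemma~\ref{lem:pump}(c). Let $z$ be the primitive root of $v$, and put $\pi=|z|\le\ell$.

A word is \emph{good} if it is a factor of a power of $z$, and \emph{bad} otherwise. Every bad word has a bad factor of length at most $\pi+1$. Let $\delta(y)$ be the largest number of disjoint bad factors of $y$. Inserting or deleting a letter changes $\delta$ by at most one. By cutting off shortest bad prefixes, we can write $y$ as a sequence of good words separated by at most $\delta(y)$ single letters.

\smallskip\noindent\emph{Step 1: $\delta$ is small on $K$.}
Let $x\in K$. One of the $k$ shortest words $y_n$ of length at least $|x|$ is comparable with $x$. It arises from $x$ by at most $2\ell+kP\ell$ insertions, and $\delta(y_n)\le2\ell$. So $\delta(x)\le B_1:=4\ell+kP\ell$.

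\smallskip\noindent\emph{Step 2: $\delta$ is small on $L$.}
Put $B_2=B_1+k\ell+1$ and $X=B_2(2\ell+1)+2\ell$. If all words of $K$ are shorter than $X$, then $K$ has small height. So fix $x\in K$ with $|x|\ge X$.

Suppose that $y\in L$ has $\delta(y)\ge B:=B_2+\ell$. Choose $B$ disjoint bad factors of length at most $\pi+1$, and protect the first $B_2$ of them. Shorten the stretches before and between the protected factors to length below $\ell$. The part after them has length at least $\ell$, and we shorten it to a length in $[\ell,2\ell)$. The resulting word is shorter than $X$. Lengthening its last part gives $k$ words of $L$ with $\delta\ge B_2$ and with lengths in $[\,|x|,|x|+k\ell)$. One of them is comparable with $x$. Hence $\delta(x)\ge B_2-k\ell>B_1$, a contradiction. So $\delta<B$ on $L$.

\smallskip\noindent\emph{Step 3: $\pi\le D$.}
Let $A$ be the algebra spanned by the matrices $M(y)$. It acts faithfully on the state space, so each simple $A$-module is a composition factor of that space. Such a factor has dimension at most $D$. Let $A'$ be the quotient of $A$ by the ideal of all $g$ with $\alpha M(y)gM(y')\beta=0$ for all words $y,y'$. Simple $A'$-modules are simple $A$-modules.

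By Step~2, the bad words span a nilpotent ideal of $A'$, so they act as zero on simple modules. The words $y_n$ show that $z$ is not nilpotent in $A'$. So $z$ is not nilpotent on some simple module, and neither are its $\pi$ distinct cyclic shifts. The product of two distinct shifts is bad. The idempotent powers of the shifts are therefore non-zero and pairwise orthogonal on this module. Its dimension is thus at least $\pi$.

\smallskip\noindent\emph{Step 4: there is a small $t_0$ such that, for all words $x_1,x_2$ and all $t\ge t_0$,}
\begin{equation}\label{eq:period}
x_1z^tx_2\in K\iff x_1z^{t+P}x_2\in K .
\end{equation}
Put $W=(k\ell+2)(P\pi+2)$ and $t_0=k\ell+(kB+1)(W+1)$. Let $x,x'$ be the two words in~\eqref{eq:period}, in either order. Suppose that $x$ has $k$ \emph{witnesses}, that is, words of $L$ incomparable with it. We find $k$ witnesses for $x'$.

We may assume that each witness is either \emph{short}, of length below $\ell$, or \emph{near}, of length within $k\ell$ of $|x|$. Indeed, from a witness of length between $\ell$ and $|x|-k\ell$, lengthening gives $k$ near words of length at most $|x|$. They are not subwords of $x$, so they are witnesses. From a witness of length at least $|x|+k\ell$, shortening gives $k$ near witnesses in the same way. Short witnesses also serve for $x'$, since $\sub_\ell(x)=\sub_\ell(x')$.

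The near witnesses have fewer than $kB$ separating letters in total. By the choice of $t_0$, some interval of $W$ positions lies inside the displayed power of $z$ in $x$ and inside a good factor of every near witness. All these words have period $\pi$ on this interval. Deleting any block of $P\pi$ consecutive letters of the interval gives the same word, whichever block is chosen, and likewise for duplicating a block. One of these two operations turns $x$ into $x'$. Apply it also to each near witness $y$, obtaining $y'$. By Lemma~\ref{lem:pump}(b) we have $y'\in L$. The words $y'$ are distinct and not short.

Suppose that $y'$ and $x'$ are comparable. Then one arises from the other by at most $k\ell$ deletions. Both have period $\pi$ on the modified interval, which has length at least $W-P\pi$. Discard its first $k\ell$ positions. What remains contains a block of $P\pi$ consecutive letters of the longer word, none of which is deleted. The image of this block in the shorter word also lies in the modified interval. Duplicating or deleting this block in both words preserves comparability, and one of these operations restores $y$ and $x$. This contradicts $y\perp x$.

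\smallskip\noindent\emph{Step 5: the automaton.}
Take the minimal deterministic automaton of $K$ and remove its dead state. By Step~1, all labels of loops are good. So each of them is a power of a cyclic shift of $z$, and any two non-empty loops at one state begin with the same letter. Hence every non-trivial strongly connected component is a simple cycle, labelled by $z^m$ from a suitable state. By~\eqref{eq:period} and minimality, $m$ divides $P$.

The label of any path consists of at most $B_1+1$ good factors and $B_1$ letters. By~\eqref{eq:period}, after $(t_0+1)\pi$ letters of a good factor the path stays in one component until that factor ends. So each path visits a small number of components.

Index the states of a cycle by a phase in $\{0,\dots,\pi-1\}$ and a lap in $\{0,\dots,m-1\}$. Transitions inside the cycle advance the phase, and shift the lap cyclically when the phase wraps around. Since $m$ divides $Qp^j$, the polynomial $T^m-1$ splits over $\F_{Q+1}$. So the cyclic shift has a triangular form over this field. Apply the corresponding change of basis to the lap coordinate in every phase. The cycle becomes $m\le P$ clusters of $\pi\le D$ states, which we place on consecutive levels. Transitions between components still go forward, so a small number of levels suffices.
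\end{proof}

We can now bound the types of all definable languages.

\begin{theorem}[Small model theorem]\label{th:small}
Let $\varphi$ be a sentence whose moduli are powers of $p$, and let $n$ be its length, including the alphabet. Every Boolean combination of languages of basic subformulas of $\varphi$ has a type for which $\ell$ is bounded by an elementary function of $n$.
\end{theorem}

\begin{proof}
We construct a common type $(D_i,d_i,h_i)$ for the Boolean combinations of the at most $n$ basic subformulas of quantifier depth at most $i$. Determinisation allows us to start with $(2^{n^2},1,n)$.

Consider a basic subformula of depth $i+1$ and its languages $L_\theta$. For each such language $L$ and each word $x$, we need to know whether $x\in L$. For the other three positions we need the count up to a threshold of at most $2^n$, its finiteness, and its remainder modulo some $p^e\le2^n$.

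Lemmas~\ref{lem:comp} and~\ref{lem:inc} provide thresholds and finiteness. Here we use that $L$ has infinitely many words incomparable with $x$ exactly when $L\setminus\up x$ is infinite. Lemma~\ref{lem:comp}(b) also provides the remainder for words above $x$. A finite number of incomparable words equals
\[
|L\setminus\up x|-|L\cap\dn x|+|L\cap\{x\}| .
\]
By Lucas' theorem, a number $c$ is determined modulo $p^e$ by the values $\binom c{p^r}\bmod p$ for $r<e$. Lemma~\ref{lem:mod} computes these values for the first two terms. If a function $f$ takes values in $\F_p$, then $1-(f-b)^{p-1}$ is the characteristic function of the condition $f=b$.

So each language at depth $i+1$ is a Boolean combination of $2^{O(n)}$ languages supplied by these lemmas and by depth $i$. Recall that $\ell=h_i\sigma$ and $P\le QpD_ih_i$. We can therefore take
\[
D_{i+1}\le(2D_i)^{2^{O(n)}},\qquad d_{i+1}=d_i\cdot D_i!,\qquad h_{i+1}\le(E_ih_i)^{O(n^2)},
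\]
where $E_i$ is elementary in $n,D_i,d_i$. The first recurrence involves neither $d_i$ nor $h_i$, and it gives a doubly exponential bound on $D_n$. The second then gives an elementary bound on $d_n$, and the third on $h_n$.
\end{proof}

\subsection{Algorithm}

Let $\ell$ now be the bound from Theorem~\ref{th:small}. To evaluate a quantifier at a word $x$, the algorithm puts $Y=(|x|+1)\ell$ and recursively tests all words shorter than $Y+\ell$. If it finds a witness of length at least $Y$, it declares that there are infinitely many witnesses. Otherwise it uses the number of witnesses found. For a quantifier with no free variable it takes $x=\varepsilon$. The next lemma shows that this is correct.

\begin{lemma}\label{lem:correct}
If there is a witness of length at least $Y$, then there are infinitely many witnesses, and one of them has length in $[Y,Y+\ell)$.
\end{lemma}

\begin{proof}
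Let $y\in L_\theta$ be such a witness. It is longer than $x$.

Suppose that $x\sw y$. Lengthening gives infinitely many witnesses. Moreover, any fixed embedding of $x$ leaves a factor of $y$ of length $\ell$ unused. We shorten such factors until the length is below $Y+\ell$.

Suppose that $x\perp y$. Then $y$ has a gap of length at least $\ell$, and lengthening this gap gives infinitely many witnesses. Shortening preserves $x\nsw y$, so again we reach the required interval.
\end{proof}

The recursion has depth at most $n$ and visits only words of length at most $(3\ell)^n$. It therefore runs in elementary time, which proves Theorem~\ref{th:one}.

\section{Two primes}

We now complete the classification. The following main theorem combines Theorem~\ref{th:one} with Theorems~\ref{th:upper} and~\ref{th:lower} below.

\begin{theorem}
Let $|\Sigma|\ge2$. The $\CM[\mathcal Q]$-theory of the subword order on $\Sigma^*$ with regular predicates is elementary if all members of $\mathcal Q$ are powers of one prime. Otherwise it is \Tower-complete.
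\end{theorem}

\subsection{Upper bound}

The procedure of Kuske and Zetzsche~\cite{KZ} eliminates one quantifier at a time. The four relative positions are unambiguous rational relations. So automata for the languages $L_\theta$ yield a weighted automaton that counts the witnesses, and determinisation yields an automaton for the required threshold or remainder. Each step costs a fixed number of exponentials, which gives the following bound.

\begin{theorem}[\cite{KZ}]\label{th:upper}
For every $\mathcal Q$, the $\CM[\mathcal Q]$-theory is in \Tower.
\end{theorem}

\subsection{Lower bound}

Fix distinct primes $p$ and $q$, each dividing some member of $\mathcal Q$. Counting modulo $p$ or $q$ is then expressible by a disjunction of constant size. By relativising quantifiers we may assume that $\Sigma=\{a,b\}$. The reduction has two steps. We first define very large numbers, and then use them to encode computations.

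\subsubsection{Yardsticks}

A \emph{yardstick for $N$} is a formula $\varphi(x)$ that expresses $|x|_b\ge N$. Each construction below is computable in polynomial time and increases the length of a formula by at most a constant factor.

Suppose that $\varphi$ expresses $|x|_c\ge N$ for a letter $c$, and let $c'$ be the other letter. For a constant $\lambda\ge1$, the formulas
\begin{gather*}
\exists y\,\bigl(y\sw x\wedge y\in(c'^{\lambda})^*\wedge\forall x\,(y\sw x\wedge x\in(cc'^{\lambda})^*\to\varphi(x))\bigr),\\
\exists y\,\bigl(y\sw x\wedge y\in c^*\wedge\exists x\,(x\sqsubset y\wedge\varphi(x))\bigr),\\
\exists y\,\bigl(y\sw x\wedge y\in c^*\wedge\forall x\,(y\sqsubset x\wedge x\in c^*\to\varphi(x))\bigr)
\end{gather*}
express $|x|_{c'}\ge\lambda N$, $|x|_c\ge N+1$ and $|x|_c\ge N-1$, respectively. A yardstick for $N$ thus lets us compare $|x|_a$ and $|x|_b$ with $\lambda N+\mu$, for constants $\lambda\ge1$ and $\mu$.

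\subsubsection{Pascal's triangle}

We think of $(ab)^n$ as the name of row $n$. A quantifier over its subwords collects contributions from all rows up to $n$. Only the last row survives in the sum, which resembles the cancellation in~\cite{BC}. Let $E=\{a,ab\}^*$.

\begin{lemma}\label{lem:pascal}
Let $l\ge1$ and $y\in E$, and put $i=|y|_b$.
\begin{enumerate}
\item[(a)] We have $y\sw(ab)^n$ if and only if $|y|_a\le n$. Exactly $\binom nl$ subwords of $(ab)^n$ belong to $Eab$ and have $l$ letters $b$.
\item[(b)] Exactly $\binom il$ subwords of $y$ belong to $\{b,ab\}^*ab$ and have $l$ letters $a$. For $b\{b,ab\}^*ab$ this number is $\binom{i-1}l$ if $i\ge1$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A word of $E$ with $k$ letters $a$ is a product of $k$ words $a$ or $ab$, and each of them embeds in $ab$. This gives the first claim. The number of words in $Eab$ with $k$ letters $a$ and $l$ letters $b$ is
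\[
\binom{k-1}{l-1}=\binom kl-\binom{k-1}l .
\]
The sum over $1\le k\le n$ telescopes to $\binom nl$.

(b) Since $(ab)^i\sw y$, a word of $\{b,ab\}^*$ embeds in $y$ exactly when it has at most $i$ letters $b$. Count as in (a). For the second claim, remove the initial $b$ first.
\end{proof}

\begin{lemma}\label{lem:power}
From a yardstick for $N\ge1$ we can construct a yardstick for the least power $m$ of $p$ that exceeds $2N$.
\end{lemma}

\begin{proof}
Let $A=\{i:\binom i{2N}\not\equiv0\pmod p\}$. By Lemma~\ref{lem:pascal}(b), one quantifier modulo $p$ defines the words $(ab)^i$ with $i\in A$. By Lucas' theorem, $A$ contains $m-1$ and is disjoint from $[m,m+2N)$.

Write $2N=\kappa m/p+r$ with $0\le r<m/p$. Then $\kappa\ge1$, so $r<N$. For $i\in[2N,m)$, Lucas' theorem shows that $i\in A$ exactly when $\binom ir\not\equiv0\pmod p$. The $r$-th difference of the sequence $\binom ir$ is $1$, so this sequence cannot vanish modulo $p$ at $r+1$ consecutive places. It follows that $A$ meets every interval $J_\mu=[\mu N,(\mu+1)N)$ with $\mu\ge2$ and $\mu N<m$.

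On the other hand, for $\mu=\lceil m/N\rceil\le2p$ the set $A$ is disjoint from $[m,(\mu+1)N)$. Since $m-1\in A$, we conclude that
\[
i\ge m\iff\bigvee_{\mu=2}^{2p}\bigl(A\cap J_\mu=\emptyset\ \wedge\ A\cap[i,\mu N)=\emptyset\bigr).
\]
The right-hand side is expressible for $y=b^i$, because $b^i\sw(ab)^n$ exactly when $i\le n$. Finally, we say that $x$ has such a subword $y$.
\end{proof}

The rows of Pascal's triangle, wrapped around $m$ columns and reduced modulo $q$, are the powers of $1+t$ in the ring $R=\F_q[t]/(t^m-1)$. We need to know that they repeat late. The following argument is the one used by von zur Gathen and Shparlinski for Gauss periods~\cite{GS}.

\begin{lemma}\label{lem:order}
There is a constant $C$, depending only on $p$ and $q$, with the following property. If $m>C$ is a power of $p$ and $\omega$ is a primitive $m$-th root of unity over $\F_q$, then $1+\omega$ is non-zero and has multiplicative order at least $2^{\sqrt m/C-1}$.
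\end{lemma}

\begin{proof}
Let $C$ be the largest power of $p$ dividing $q^{p(p-1)}-1$. Then $C\ge p^2$, so the powers of $q^{p(p-1)}$ modulo $m$ are exactly the residues congruent to $1$ modulo $C$. This has two consequences. First, $\omega$ has degree at least $m/C$ over $\F_q$. Second, if $j\equiv1\pmod C$, then $1+\omega^j=(1+\omega)^{q^i}$ for some $i$. Also $\omega\ne-1$, since $m>2$.

Put $r=\lceil\sqrt m/C\rceil-1$. For each $S\subseteq\{1,1+C,\dots,1+(r-1)C\}$ consider the polynomial $\prod_{j\in S}(1+t^j)$. These $2^r$ polynomials are distinct: after cancelling common factors from two of them, the least remaining exponent tells them apart. Their degrees are at most $r^2C<m/C$. So their values at $\omega$ are distinct, and each value is a power of $1+\omega$.
\end{proof}

\begin{lemma}\label{lem:exp}
From a yardstick for a power $m>C$ of $p$ we can construct a yardstick for a number greater than $2^{\sqrt m/C-1}$.
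\end{lemma}

\begin{proof}
By Lucas' theorem, for $i\ge1$ we have $\binom{i-1}{m-1}\not\equiv0\pmod p$ exactly when $m$ divides $i$. So Lemma~\ref{lem:pascal}(b) gives a formula $\Div(x)$ saying that $x\in E$ and $|x|_b$ is a positive multiple of $m$.

By Lemma~\ref{lem:pascal}(a), the number of subwords of $(ab)^n$ that belong to $Eab$ and satisfy $\Div$ is
\[
f(n)=\sum_{j\ge1}\binom n{jm}.
\]
Call row $n\ge1$ \emph{plain} if $f(n)$ is congruent modulo $q$ to $1$ when $m\mid n$, and to $0$ otherwise. Quantifiers modulo $q$ express that $(ab)^n$ names a plain row. Rows $1,\dots,m$ are plain.

Let $\gamma(g)$ be the constant coefficient of $g\in R$. Then $\gamma((1+t)^n)=1+f(n)$ in $\F_q$. Suppose that $m\mid n$, and put $g=(1+t)^{n+1}-(1+t)$. Rows $n+1,\dots,n+m$ are all plain exactly when $\gamma(g(1+t)^i)=0$ for $0\le i<m$. The elements $(1+t)^i$ span $R$, so this holds exactly when
\begin{equation}\label{eq:return}
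(1+t)^{n+1}=1+t\quad\text{in }R .
\end{equation}
Since $q\nmid m$, the ring $R$ is a product of finite fields. So there is a least positive multiple $n_0$ of $m$ that satisfies~\eqref{eq:return}. Substituting $\omega$ for $t$ and applying Lemma~\ref{lem:order} gives $n_0\ge2^{\sqrt m/C-1}$.

It remains to inspect $m$ consecutive rows with two variables. We use incomparability. The word $x=(ab)^na^e$ contains $(ab)^i$ exactly when $i\le n$, and it is contained in $(ab)^i$ exactly when $i\ge n+e$. So the rows incomparable with $x$ are those with $n<i<n+e$. Let $\rho(x)$ be the formula
\begin{multline*}
x\in(ab)^*a^*\ \wedge\ \Div(x)\ \wedge\ \exists y\,\bigl(y\in(ab)^*\wedge y\perp x\wedge\Div(y)\bigr)\\
\wedge\ \forall y\,\bigl(y\in(ab)^*\wedge y\perp x\to y\text{ names a plain row}\bigr).
\end{multline*}
If $(ab)^na^e$ satisfies $\rho$, then $n$ is a positive multiple of $m$, and the incomparable rows include $n+1,\dots,n+m$. Hence $n\ge n_0$. Conversely, $(ab)^{n_0}a^{m+1}$ satisfies $\rho$. Therefore
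\[
\exists y\,\bigl(y\sw x\wedge y\in b^*\wedge\exists x\,(\rho(x)\wedge y\nsw x)\bigr)
\]
is a yardstick for $n_0+1$.
\end{proof}

Two rounds of Lemmas~\ref{lem:power} and~\ref{lem:exp} take any sufficiently large $N$ to a number at least $2^N$. We start from a large constant $N_0$, given by a regular predicate. This yields yardsticks for numbers $N_0,N_1,\dots$ with $N_{k+1}\ge2^{N_k}$. The yardstick for $N_k$ is computable in time $2^{O(k)}$.

\subsubsection{From yardsticks to computations}

\begin{theorem}\label{th:lower}
If the members of $\mathcal Q$ are not all powers of one prime, then the $\CM[\mathcal Q]$-theory is \Tower-hard, already over two letters and without threshold quantifiers other than $\exists$.
\end{theorem}

\begin{proof}
Take a problem in \Tower\ and a deterministic Turing machine for it with one semi-infinite tape. For an input $w$ we can compute, in elementary time, an index $k$ such that the machine halts within $N_k-|w|-3$ steps. Put $N=N_k$ and $H=N_{k+1}\ge N^2$.

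Write each configuration as a word of length $N$ that begins with a separator $\#$ and has the state attached to the scanned cell. Let halting configurations repeat forever. In the concatenation $s_1s_2\cdots$ of successive configurations we have $s_{i+N}=F(s_{i-1},s_i,s_{i+1})$ for all $i\ge2$, where $F$ depends only on the machine. The input is accepted exactly when the accepting state occurs in $s_1\cdots s_H$.

\subparagraph*{Blocks.}
Number the symbols by $0,\dots,\tau$. Encode symbol $j$ by the \emph{block} $a^jba^{\tau-j}b\,a^{e}b$, where $e\in\{0,1\}$. The block is \emph{marked} if $e=1$. Two words with the same number of letters $b$ are compared by comparing their corresponding, possibly empty, runs of $a$. Hence, for words $x,y$ made of $H$ blocks, $x\sw y$ holds exactly when they encode the same symbols and every mark of $x$ is a mark of $y$.

\subparagraph*{Distance.}
Let $y$ consist of $H$ blocks, with marks exactly at positions $i<j$. It has a unique subword in $\{bbb,bbab\}^*$ with $3H$ letters $b$ and two letters $a$. That subword has $3(j-i)$ letters $b$ between its letters $a$. So we can express $j-i=N$ by saying that it has a subword in $ab^*a$ with $3N$ letters $b$, but none with $3N+1$. Call this formula $\mathit{Dist}(y)$.

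\subparagraph*{The sentence.}
We use three regular languages of block sequences.
\begin{itemize}
\item $\mathit{Acc}$ contains the unmarked sequences in which the accepting state occurs.
\item $\mathit{Two}$ contains the sequences with exactly two marks.
\item $\mathit{Step}$ contains the sequences with two marks $i<j$ that satisfy the following condition. If $i=1$, then $s_1\cdots s_j$ is the initial configuration on $w$, padded with some number of blanks and followed by $\#$. If $i\ge2$, then $s_j=F(s_{i-1},s_i,s_{i+1})$.
\end{itemize}
Their automata are computable in polynomial time from $w$. Consider the sentence
\begin{multline*}
\exists x\,\Bigl(x\in\mathit{Acc}\wedge|x|_b=3H\ \wedge\\
\forall y\,\bigl(x\sw y\wedge y\in\mathit{Two}\wedge|y|_b=3H\wedge\mathit{Dist}(y)\to y\in\mathit{Step}\bigr)\Bigr).
\end{multline*}
The variable $y$ ranges over all ways of marking two blocks of $x$ at distance $N$. By induction on the position, the second line holds exactly when $x$ encodes the first $H$ symbols of the computation. So the sentence is true if and only if $w$ is accepted. It is computable from $w$ in elementary time.
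\end{proof}

\section{Conclusions and future work}

The two-variable theory of subwords with regular predicates and counting is elementary exactly when its moduli involve at most one prime. With one prime, the dimension of the clusters grows independently of the lengths of the words that can be defined. With two primes, a period defined modulo one of them becomes the width of a corridor computed modulo the other.

Three questions remain. We have not determined the exact complexity in the one-prime case. Our lower bound uses regular predicates such as $(ab)^*$, and we do not know whether it holds with constants alone. Finally, our upper bound does not cover further binary relations, such as the cover relation of~\cite{KZ}.

\begin{thebibliography}{99}

\bibitem{AMSV} J.~Almeida, S.~Margolis, B.~Steinberg and M.~Volkov. Representation theory of finite semigroups, semigroup radicals and formal language theory. \emph{Trans. Amer. Math. Soc.} 361, 2009.

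\bibitem{BC} B.~Bednarczyk and W.~Charatonik. Modulo counting on words and trees. \emph{FSTTCS}, 2017.

\bibitem{GS} J.~von zur Gathen and I.~Shparlinski. Orders of Gauss periods in finite fields. \emph{Appl. Algebra Engrg. Comm. Comput.} 9, 1998.

\bibitem{HK} P.~Habermehl and D.~Kuske. On Presburger arithmetic extended with non-unary counting quantifiers. \emph{Log. Methods Comput. Sci.} 19(3), 2023.

\bibitem{HSZ} S.~Halfon, Ph.~Schnoebelen and G.~Zetzsche. Decidability, complexity, and expressiveness of first-order logic over the subword ordering. \emph{LICS}, 2017.

\bibitem{KS15} P.~Karandikar and Ph.~Schnoebelen. Decidability in the logic of subsequences and supersequences. \emph{FSTTCS}, 2015.

\bibitem{KS19} P.~Karandikar and Ph.~Schnoebelen. The height of piecewise-testable languages and the complexity of the logic of subwords. \emph{Log. Methods Comput. Sci.} 15(2), 2019.

\bibitem{KKP} V.~Klimmer, D.~Kuske and S.~Pfau. Complexity of the infinity and the modulo-counting quantifiers in automatic structures. arXiv:2611.30944, 2026.

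\bibitem{Kuske} D.~Kuske. Theories of orders on the set of words. \emph{RAIRO Theor. Inform. Appl.} 40, 2006.

\bibitem{KSch} D.~Kuske and C.~Schwarz. Alternating complexity of counting first-order logic for the subword order. \emph{Acta Informatica} 60, 2023.

\bibitem{KZ} D.~Kuske and G.~Zetzsche. Languages ordered by the subword order. \emph{FoSSaCS}, 2019.

\bibitem{MT} T.~Masopust and M.~Thomazo. On Boolean combinations forming piecewise testable languages. \emph{Theoret. Comput. Sci.} 682, 2017.

\bibitem{Schmitz} S.~Schmitz. Complexity hierarchies beyond Elementary. \emph{ACM Trans. Comput. Theory} 8(1), 2016.

\bibitem{Simon} I.~Simon. Piecewise testable events. \emph{Automata Theory and Formal Languages}, LNCS 33, 1975.

\bibitem{Stockmeyer} L.~Stockmeyer. \emph{The complexity of decision problems in automata theory and logic}. PhD thesis, MIT, 1974.

\end{thebibliography}

\end{document}
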